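\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{conjecture}[lemma]{Conjecture}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\one{\mathbf 1}
\def\cF{\mathcal F}
\def\cH{\mathcal H}

\begin{document}

\title{The Fewest Nonnegative $k$-Sums When $n$ Is Near $2k$ or $3k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(n,k)$ be the least number of nonnegative $k$-sums among $n$ real numbers with nonnegative total.
The recently proved Manickam-Mikl\'os-Singhi Conjecture gives $g(n,k)$ for $n\ge 4k$.
A conjecture of Ahlswede and Khachatrian predicts that for every $n$ the minimum is attained by a vector with only two distinct entries.
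We prove this, and identify the extremal family, in three ranges of linear length where the star is not optimal.
For large $k$ we show $g(n,k)=\binom{n-2}{k}$ when $2k<n\le 17k/8$, and we determine $g(n,k)$ on both sides of $n=3k$.
With known results, this proves the Ahlswede-Khachatrian Conjecture whenever $n/k$ is sufficiently close to an integer.
\end{abstract}

\section{Introduction}

Suppose that $x_1,\dots,x_n$ are real numbers with nonnegative total.
A \emph{$k$-sum} is a sum of $k$ of them, and $g(n,k)$ is the least possible number of nonnegative $k$-sums.
Following Hartke and Stolee~\cite{HS}, we write $a^e\,b^f$ for the vector with $e$ entries equal to $a$ and $f$ entries equal to $b$.
The nonnegative $k$-sums of $(n-1)^1\,(-1)^{n-1}$ form a \emph{star}, so $g(n,k)\le\binom{n-1}{k-1}$.

The star is optimal when $k$ divides $n$~\cite{BM,MS}, and Manickam, Mikl\'os, and Singhi~\cite{MM,MS} conjectured that it is optimal for all $n\ge4k$.
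Alon, Huang, and Sudakov~\cite{AHS} proved this for $n\ge 33k^2$, and Pokrovskiy~\cite{Pok} for $n\ge10^{46}k$.
The full conjecture was recently proved by Fan and Chen~\cite{FC}, by Iarovikova, Kupavskii, and Tian~\cite{IKT}, and by Wen and Lv~\cite{WL}.
For large $k$, the last paper also covers $n\ge(4-\delta)k$ with an absolute constant $\delta>0$.

For smaller $n$ the star can lose.
Hartke and Stolee~\cite{HS} computed $g(n,k)$ for $k\le7$, and in every case a vector with two distinct entries was extremal.
This agrees with the following conjecture, which was first stated in terms of cone dependence; see also Aydinian and Blinovsky~\cite{AB}.

\begin{conjecture}[Ahlswede-Khachatrian~\cite{AK}]\label{conj:ak}
For all $n>k$, some vector $a^b\,(-b)^a$ with positive integers $a+b=n$ has exactly $g(n,k)$ nonnegative $k$-sums.
\end{conjecture}

By linear programming duality, $\binom nk-g(n,k)$ is the largest number of edges in a $k$-uniform hypergraph on $n$ vertices with no perfect fractional matching (see~\cite{AHS,WL}).
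Blinovsky~\cite{Bl} announced a proof of Conjecture~\ref{conj:ak} up to finitely many cases, but later work treats it as open~\cite{FC,WL}, and we do not use that claim.
The linear ranges verified in~\cite{WL} are ranges where the star is optimal, together with their complements.
For $2k<n<3k$ the general lower bound in~\cite{IKT} is $\frac{n-k-1}{n-1}\binom{n-1}{k-1}$.
At $n=3k+1$, the bound in~\cite{FC} is $7/8$ of the predicted value.

We determine $g(n,k)$ exactly in three linear ranges where the star is not optimal.

\begin{theorem}\label{thm:two}
There is a $k_0$ such that if $k\ge k_0$ and $2k<n\le17k/8$, then
\[
g(n,k)=\binom{n-2}{k}.
\]
For every extremal vector, the nonnegative $k$-sums are those avoiding two fixed indices.
\end{theorem}

\begin{theorem}\label{thm:three}
There is an $\varepsilon>0$ such that
\[
g(n,k)=\begin{cases}
3\binom{n-3}{k-2}+\binom{n-3}{k-3}&\text{if }(3-\varepsilon)k\le n<3k,\\[2pt]
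\binom{n-3}{k}&\text{if }3k<n\le(3+\varepsilon)k.
\end{cases}
\]
For every extremal vector there are three indices such that the nonnegative $k$-sums are those using at least two of them in the first case, and none of them in the second.
\end{theorem}

\begin{corollary}\label{cor:ak}
There is an $\varepsilon>0$ such that Conjecture~\ref{conj:ak} holds for all $n>k$ for which $n/k$ is within $\varepsilon$ of an integer.
\end{corollary}

We do not settle Conjecture~\ref{conj:ak} for all ratios $n/k$, and we do not compute $k_0$ or $\varepsilon$.

When $n=2k$ or $n=3k$, one argues that the parts of a partition into $k$-sets cannot all be negative.
For nearby $n$ this fails only if the sums of all the parts fall in a short window.
We bound the probability of that event by Littlewood-Offord estimates, and show that it is large enough to matter only when two or three entries dominate the vector.
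Such vectors are then treated by an exact count.
Section~\ref{sec:signs} contains the estimates for random signs.
Sections~\ref{sec:two} and~\ref{sec:three} prove the two theorems, and Section~\ref{sec:sharp} proves the corollary.

\subsection{Preliminaries}

For $y\in\R^n$ and $S\subseteq[n]$, let $y(S)=\sum_{i\in S}y_i$, and let $\|y\|$ be the Euclidean norm.
We say $y$ is \emph{normalized} if $y([n])=0$, $\|y\|=1$, and $|y_1|\ge\dots\ge|y_n|$.
Define
\[
\cF(y)=\Big\{S\in\tbinom{[n]}{k}: y(S)>0\Big\},\qquad \mu(y)=|\cF(y)|\Big/\binom nk .
\]
If $x$ is nonconstant and has mean $\bar x\ge0$, then the numbers $\bar x-x_i$ become a normalized vector $y$ after scaling and reordering.
Every negative $k$-sum of $x$ gives a member of $\cF(y)$.
A constant vector with nonnegative total has no negative $k$-sums.

The table lists our three examples, each with a range of $n$ and its family of negative $k$-sums in that range.
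\begin{center}
\begin{tabular}{c|c|c}
range & vector & negative $k$-sums\\\hline
$n>2k$ & $(2-n)^2\ 2^{n-2}$ & $\cH_2=\{S:|S\cap[2]|\ge1\}$\\
$2k<n<3k$ & $(n-3)^3\ (-3)^{n-3}$ & $\cH_3^-=\{S:|S\cap[3]|\le1\}$\\
$n>3k$ & $(3-n)^3\ 3^{n-3}$ & $\cH_3^+=\{S:|S\cap[3]|\ge1\}$
\end{tabular}
\end{center}
Theorems~\ref{thm:two} and~\ref{thm:three} therefore follow if, for the appropriate family $\cH$ and every normalized $y$, we prove that
\begin{equation}\label{eq:goal}
|\cF(y)|<|\cH|\qquad\text{or}\qquad \cF(y)=\cH .
\end{equation}

Call the members of $\cF(y)\setminus\cH$ \emph{gains} and the members of $\cH\setminus\cF(y)$ \emph{losses}.
We compare them by counting pairs of sets, a method that goes back to Manickam and Mikl\'os~\cite{MM}.

\begin{observation}\label{obs:count}
Suppose that in some bipartite graph between gains and losses, every gain has degree at least $D_1$ and every loss has degree at most $D_2$, where $D_1>D_2>0$.
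Then \eqref{eq:goal} holds.
\end{observation}

If $C$ is a uniformly random subset of size $\theta N$ of an $N$-set $U$, then
\begin{equation}\label{eq:sample}
\E\,y(C)=\theta\, y(U),\qquad \operatorname{Var}y(C)\le\theta(1-\theta)\frac{N}{N-1}\sum_{i\in U}y_i^2 .
\end{equation}
We also use Cantelli's inequality: if $Y$ has mean zero and variance at most $v$, then $\PP(Y>t)\le v/(v+t^2)$ for $t>0$.

Throughout, $p=k/n$ and $q=1-p$.
For a real vector $w$, let
\[
X_w=\sum_i w_i(\xi_i-p),
\]
where the $\xi_i$ are independent Bernoulli variables with parameter $p$.
The link between such sums and $k$-sums was used in~\cite{MiS,WL}.
The next lemma is H\'ajek's coupling~\cite{Ha}, which Wen and Lv~\cite{WL} applied to this problem.
We set aside the first $s$ coordinates so that the error is measured against the others only.

\begin{lemma}\label{lma:couple}
Fix an integer $s\ge0$ and $\delta>0$.
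For a normalized $y$, let $w_i=y_i+c$ with $c=y([s])/(n-s)$, and let $\tau^2=\sum_{i>s}w_i^2$.
Then $\tau^2\le\sum_{i>s}y_i^2$, and
\[
\mu(y)\le\PP(X_w>-\delta\tau)+o(1)
\]
as $n\to\infty$, uniformly in $k$ and $y$.
\end{lemma}

\begin{proof}
The choice of $c$ gives $\sum_{i>s}w_i=0$, so $\tau^2=\sum_{i>s}y_i^2-(n-s)c^2$.
For every $k$-set $S$,
\[
y(S)=\sum_{i\le s}w_i(\one_{i\in S}-p)+w(S\setminus[s]).
\]
Let $S$ be uniform.
For $A\subseteq[s]$ we have $\PP(S\cap[s]=A)=p^{|A|}q^{s-|A|}+O(1/n)$.
Given $S\cap[s]=A$, we may take $S\setminus[s]$ to be the first $j=k-|A|$ elements in a random ordering of $[n]\setminus[s]$.
Let $B$ consist of the first $J$ elements, where $J$ is an independent binomial variable with parameters $n-s$ and $p$.
Then $w(B)$ is distributed as $\sum_{i>s}w_i(\xi_i-p)$.
By \eqref{eq:sample},
\[
\E\big(w(B)-w(S\setminus[s])\big)^2\le\frac{\E|J-j|}{n-s}\,\tau^2=O(\tau^2/\sqrt n).
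\]
If $\tau>0$, Chebyshev's inequality finishes the proof. If $\tau=0$, the two sums are equal.
\end{proof}

\section{Random Signs in a Short Window}\label{sec:signs}

A \emph{Rademacher sum} is a finite sum $Z=\sum_i\epsilon_ia_i$, where the $\epsilon_i$ are independent uniform signs.
We use the following theorem, whose proof is computer-assisted.

\begin{theorem}[Hollom and Portier~\cite{HP}]\label{thm:hp}
If $Z$ is a Rademacher sum of variance $1$, then $\PP(|Z|\ge u)$ is at least $\frac12$, $\frac{29}{64}$, $\frac38$, $\frac14$, $\frac7{32}$ when $u$ is at most $\frac1{\sqrt7}$, $\frac1{\sqrt5}$, $\frac1{\sqrt3}$, $\frac2{\sqrt6}$, $1$, respectively.
\end{theorem}

\begin{lemma}\label{lma:window}
Let $Z$ be a Rademacher sum of variance $\sigma^2>0$, and let $I$ be an open interval of length $2u\sigma$.
If $u\le1/\sqrt7$, then $\PP(Z\in I)\le\frac12$. Otherwise
\[
\PP(Z\in I)\le\min\Big\{\frac{1+u}2,\ \frac38+\frac{2u}3\Big\}.
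\]
\end{lemma}

\begin{proof}
Let $t$ be the midpoint of $I$ and let $\epsilon$ be a new independent sign.
Since $Z$ is symmetric, $\PP(Z\in I)=\PP(|Z+\epsilon t|<u\sigma)$, and $Z+\epsilon t$ has variance at least $\sigma^2$.
Theorem~\ref{thm:hp} gives the first statement.
It also gives the upper bounds $\frac{35}{64},\frac58,\frac34,\frac{25}{32},1$ on the consecutive intervals of $u$ that begin at $\frac1{\sqrt7},\frac1{\sqrt5},\frac1{\sqrt3},\frac2{\sqrt6},1$.
At each of these left endpoints, both increasing linear functions are at least the corresponding bound.
\end{proof}

The value $\frac12$ improves to $\frac38$ unless one or two coefficients carry most of the variance.
The splitting into two-point distributions in the next proof is an idea of Leader and Radcliffe~\cite{LR}, and the last step is that of Erd\H os~\cite{Er}.

\begin{lemma}\label{lma:groups}
Let $Z$ be a Rademacher sum with coefficients $a_1\ge a_2\ge\dots\ge0$ and variance $\sigma^2$.
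If $h>0$ satisfies
\[
\sigma^2\ge23h^2,\qquad \sigma^2-a_1^2\ge15h^2,\qquad \sigma^2-a_1^2-a_2^2\ge7h^2,
\]
then $\PP(|Z|<h)\le\frac38$.
\end{lemma}

\begin{proof}
We find three disjoint groups of coefficients, each of which is a single coefficient at least $h$ or has sum of squares at least $7h^2$.
If $a_3\ge h$, take three singletons.
Otherwise exactly $j\le2$ coefficients are at least $h$, and we take these as singletons.
The other squares are each less than $h^2$, and their sum is at least $(23-8j)h^2$.
Greedily form $2-j$ groups with sums of squares in $[7h^2,8h^2)$, and let the remaining coefficients be the last group.

The signed sum of a group lies in any open interval of length $2h$ with probability at most $\frac12$.
This is clear for a singleton at least $h$, and follows from Lemma~\ref{lma:window} otherwise.
List the equally likely values of this sum as $z_1\le\dots\le z_{2N}$.
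Then $z_{i+N}-z_i\ge2h$ for each $i\le N$, and the sum can be generated by choosing $i$ uniformly and then choosing $z_i$ or $z_{i+N}$ by a fair coin.
Condition on the three chosen indices and on all signs outside the groups.
The outcomes of the three coins for which $|Z|<h$ form an antichain in $\{0,1\}^3$, so there are at most three of them.
\end{proof}

\section{The Range $2k<n\le17k/8$}\label{sec:two}

In this section $\frac8{17}\le p<\frac12$.
Let $r=1-2p$, so that $0<r\le\frac1{17}$.

\subsection{Two Disjoint Sets}

Let $v$ be a unit vector.
Color the indices independently, using each of the colors $1$ and $2$ with probability $p$ and the color $0$ with probability $r$.
Let $R$ be the set of indices of color $0$.
For $j\in\{1,2\}$ put $Y_j=\sum_iv_i(\one_{i\text{ has color }j}-p)$.
Both $Y_1$ and $Y_2$ are distributed as $X_v$.
Define
\[
T=Y_1+Y_2=\sum_iv_i(r-\one_{i\in R}),\qquad Z=Y_1-Y_2,\qquad m=\sum_{i\in R}v_i^2 .
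\]
The set $R$ determines $T$ and $m$, and we have
\[
\E T=0,\qquad \E T^2=r(1-r),\qquad \E m=r.
\]
Given $R$, the variable $Z$ is a Rademacher sum of variance $\sigma^2=1-m$.

The events $Y_1>t_1$ and $Y_2>t_2$ both occur exactly when $Z$ is within distance less than $T-t_1-t_2$ of $t_1-t_2$. Hence
\begin{equation}\label{eq:pair}
\PP(X_v>t_1)+\PP(X_v>t_2)\le1+\PP\big(|Z-(t_1-t_2)|<T-t_1-t_2\big).
\end{equation}
Since $1-\sigma\le m$, for $L\ge0$ and $\sigma>0$ we also have
\begin{equation}\label{eq:rescale}
0\le u\le L/\sigma\quad\Longrightarrow\quad u=\sigma u+(1-\sigma)u\le L+mu .
\end{equation}

\begin{lemma}\label{lma:thresholds}
For every real vector $v$, if $t_1+t_2\ge-\|v\|/200$, then
\[
\PP(X_v>t_1)+\PP(X_v>t_2)\le1.54 .
\]
\end{lemma}

\begin{proof}
This is clear for $v=0$, so assume $\|v\|=1$.
Let $L=T+\frac1{200}$ and condition on $R$.
If $L>0$ and $\sigma>0$, use Lemma~\ref{lma:window} and \eqref{eq:rescale} with $u=\min\{1,L/\sigma\}$.
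The probability on the right of \eqref{eq:pair} is then at most
\[
\frac{1+L+m}{2}\le\frac12\Big(1+\frac L2\Big)^2+\frac m2 .
\]
The last expression is also an upper bound when $L\le0$, since the probability is then zero, and when $L>0$ and $\sigma=0$, since then $m=1$.
Its expectation is at most $\frac12(1+\frac1{400})^2+\frac r8+\frac r2<0.54$.
\end{proof}

\begin{lemma}\label{lma:spread}
Let $y$ be normalized with $y_1^2\le\frac7{12}$ and $\sum_{i>2}y_i^2\ge\frac15$.
Then for $0<\delta<1$,
\[
\PP(X_y>-\delta)\le\frac{11}{16}+\frac r2+O(\delta).
\]
\end{lemma}

\begin{proof}
Use the coloring with $v=y$.
We claim that for every $R$ and every $L>0$,
\begin{equation}\label{eq:linear}
\PP(|Z|<L\mid R)\le\frac38+\frac34L+\frac58m .
\end{equation}
This is clear if $m=1$, so assume $\sigma>0$.

Suppose first that $m<\frac15$ and $L\le h$, where $h=(1-5m)/6$.
Then $h^2\le(1-5m)/36$.
Deleting the coordinates in $R$ does not increase the largest square or the sum of the two largest squares.
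The three quantities in Lemma~\ref{lma:groups} are therefore at least
\[
1-m\ge23h^2,\qquad \tfrac5{12}-m\ge15h^2,\qquad \tfrac15-m\ge7h^2 ,
\]
and that lemma gives \eqref{eq:linear}.

In all other cases $\frac34L+\frac58m\ge\frac18$, so the right side of \eqref{eq:linear} is at least $\frac12$.
By Lemma~\ref{lma:window}, this suffices if $L\le\sigma/\sqrt7$.
If $L>\sigma/\sqrt7$, the same lemma bounds the probability by $\frac38+\frac23u$ with $u=\min\{\frac{15}{16},L/\sigma\}$.
By \eqref{eq:rescale} we have $\frac23u\le\frac23L+\frac58m$.
This proves the claim.

It follows that $\PP(|Z|<L\mid R)\le\frac38(1+L)^2+\frac58m$ for every real $L$.
Take $L=T+2\delta$, and apply \eqref{eq:pair} with $t_1=t_2=-\delta$.
Since $T$ has mean zero, we obtain
\[
2\,\PP(X_y>-\delta)-1\le\frac38\big((1+2\delta)^2+r(1-r)\big)+\frac58r\le\frac38+r+O(\delta).\qedhere
\]
\end{proof}

\subsection{Two Dominant Positive Entries}

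\begin{lemma}\label{lma:exacttwo}
Let $k\ge10$ and $2k<n\le17k/8$.
If $y$ is normalized with $0<y_2\le y_1\le1.7y_2$ and $\sum_{i>2}y_i^2\le y_2^2$, then \eqref{eq:goal} holds for $\cH=\cH_2$.
\end{lemma}

\begin{proof}
A gain $S$ avoids $[2]$ and has $y(S)>0$.
Thus $U=[n]\setminus(S\cup[2])$ has size $N=n-k-2$, and $y(U)<-(y_1+y_2)$.
Join $S$ to every loss of the form $\{i\}\cup C$ with $i\in[2]$ and $C\subseteq U$.

Let $C$ be a uniformly random $(k-1)$-subset of $U$.
Here $N\ge9$ and $\theta=(k-1)/N\in[\frac89,1]$.
By \eqref{eq:sample}, for each $i\in[2]$ the sum $y_i+y(C)$ has variance at most $y_2^2/9$ and mean at most
\[
y_1-\tfrac89(y_1+y_2)\le-0.7y_2 .
\]
By Chebyshev's inequality it is positive with probability less than $\frac14$.
Hence every gain has degree at least $\frac32\binom N{k-1}$.

A loss $\{i\}\cup C$ is joined only to $k$-subsets of $[n]\setminus(C\cup[2])$.
Its degree is at most $\binom{N+1}k=\frac{N+1}k\binom N{k-1}\le\frac98\binom N{k-1}$.
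Now apply Observation~\ref{obs:count}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

The proportion of $k$-sets that lie in $\cH_2$ is
\[
1-\frac{(n-k)(n-k-1)}{n(n-1)}\ge1-q^2\ge\frac{208}{289}>0.719 .
\]
Let $y$ be normalized and let $0<\delta\le\frac1{400}$.
We show that either Lemma~\ref{lma:exacttwo} applies or
\begin{equation}\label{eq:bound}
\mu(y)\le0.717+O(\delta)+o(1),
\end{equation}
with errors uniform in $y$.
Choosing $\delta$ small and then $k_0$ large gives \eqref{eq:goal}.
In Cases 1 and 2 we use Lemma~\ref{lma:couple} with $s=0$, so it is enough to bound $\PP(X_y>-\delta)$.

\medskip\noindent{\bf Case 1: $y_1^2\ge\frac7{12}$.}
The term $y_1(\xi_1-p)$ is negative with some probability $\rho\in\{p,q\}$, and it then equals $-(1-\rho)|y_1|$.
The sum of the other terms has variance at most $\frac57pq\,y_1^2$.
By Cantelli's inequality,
\[
\PP(X_y\le-\delta)\ge\rho\cdot\frac{(1-\rho)^2}{(1-\rho)^2+\frac57pq}-O(\delta)=\frac{7pq}{7-2\rho}-O(\delta).
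\]
Since $pq\ge\frac{72}{289}$ and $\rho\ge\frac8{17}$, the last fraction is at least $\frac{504}{1751}>0.287$.
This gives \eqref{eq:bound}.

\medskip\noindent{\bf Case 2: $y_1^2<\frac7{12}$ and $\sum_{i>2}y_i^2>y_2^2$.}
Here $\sum_{i>2}y_i^2>\frac5{24}>\frac15$.
Lemma~\ref{lma:spread} gives \eqref{eq:bound}, because $\frac{11}{16}+\frac1{34}<0.717$.

\medskip\noindent{\bf Case 3: $y_1^2<\frac7{12}$ and $\sum_{i>2}y_i^2\le y_2^2$.}
Here $y_2^2>\frac5{24}$, so $|y_1|<1.7|y_2|$.
If $y_1$ and $y_2$ are both positive, then Lemma~\ref{lma:exacttwo} applies.

Otherwise use Lemma~\ref{lma:couple} with $s=2$.
Then $w_i=y_i+O(1/n)$ and $\tau\le|y_2|$.
Let
\[
Y=\sum_{i>2}w_i(\xi_i-p),\qquad H(t)=\PP(Y>t-\delta\tau).
\]
The variance of $Y$ is at most $y_2^2/4$, so Cantelli's inequality gives
\begin{equation}\label{eq:far}
H(t)\le\tfrac15+O(\delta)+o(1)\qquad\text{for }t\ge\min\{|w_1|,|w_2|\}.
\end{equation}

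Suppose that $w_1=-a$ and $w_2=-b$ are both negative.
Conditioning on $\xi_1$ and $\xi_2$ gives
\[
\PP(X_w>-\delta\tau)\le q^2+pq\big(H(qa-pb)+H(qb-pa)\big)+p^2H\big(q(a+b)\big).
\]
The two middle arguments have sum $r(a+b)>0$, so Lemma~\ref{lma:thresholds} applies to them.
Inequality \eqref{eq:far} applies to the last term.
Up to the error terms, the right side is at most
\[
q+0.54pq+\frac{p^2}5\le\frac9{17}+0.135+0.05<0.715 .
\]

Finally, suppose that $\{w_1,w_2\}=\{a,-b\}$ with $a,b>0$, and let $d=a-b$. Then
\[
\PP(X_w>-\delta\tau)\le pq+pq\,H(pa+qb)+p^2H(-qd)+q^2H(pd).
\]
Since $q^2=pq+qr$, the last two terms sum to at most
\[
p\,\PP\big(Y+d(\xi_1-p)>-\delta\tau\big)+qr .
\]
The coefficient vector of $Y+d(\xi_1-p)$ has norm at least $\tau$.
By Lemma~\ref{lma:thresholds} with $t_1=t_2=-\delta\tau$, this probability is at most $0.77$.
Using \eqref{eq:far} again, the total is at most
\[
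\frac65pq+0.77p+qr\le0.3+0.385+\frac9{289}<0.717
\]
up to the error terms.
This proves \eqref{eq:bound} and completes the proof. \qed

\section{The Ranges Next to $n=3k$}\label{sec:three}

In this section we work with sequences of pairs $(n,k)$ such that $n\to\infty$ and $p\to\frac13$.
We suppress the index of the sequence and pass to subsequences freely.

\subsection{Limits}

Given a sequence of nonzero vectors $v$, sort the coordinates of $v/\|v\|$ by decreasing absolute value.
Along a subsequence, the $i$th coordinate tends to a limit $a_i$ for every $i$.
By Lindeberg's central limit theorem, $X_v/\|v\|$ then converges in distribution to
\[
X=\sum_ia_i\big(\xi_i-\tfrac13\big)+\beta G,\qquad \beta^2=\tfrac29\Big(1-\sum_ia_i^2\Big).
\]
Here the $\xi_i$ have parameter $\frac13$, and $G$ is an independent standard normal variable.
We call $X$ the \emph{limit} of $v$, and we call the nonzero $a_i$ its \emph{weights}.
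When $\beta=0$, the multiset of weights is the \emph{type} of $X$.
A type is \emph{balanced} if it is finite and has sum zero.

Let $\nu(X)=\PP(X<0)$.
Write $A\gtrsim B$ if $A\ge B$ up to an error that vanishes when first $n\to\infty$ and then $\delta\to0$.
Convergence in distribution gives
\begin{equation}\label{eq:limit}
\PP(X_v\le-\delta\|v\|)\gtrsim\nu(X).
\end{equation}

We couple three copies of $X$.
Give each index an independent uniform color $c_i\in\mathbb Z_3$.
Independently, take jointly normal $G_0,G_1,G_2$ that are standard and have sum zero, and let
\[
X_j=\sum_ia_i\big(\one_{c_i=j}-\tfrac13\big)+\beta G_j .
\]
Then $X_0+X_1+X_2=0$.
The triple $(X_0,X_1,X_2)$ has no atoms if $\beta>0$.
If $\beta=0$, each atom has mass at most $\frac13$, as we see by conditioning on the colors of all weights but one.
When $t_0+t_1+t_2\ge0$, the three events $X_j\ge t_j$ can hold together only if $X_j=t_j$ for all $j$. Hence
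\begin{equation}\label{eq:triple}
t_0+t_1+t_2\ge0\quad\Longrightarrow\quad\sum_j\PP(X\ge t_j)\le\frac73 .
\end{equation}

For $a>0$, direct calculation shows that the types $(a,-a)$, $(-a,-a,-a)$, and $(a,a,a)$ have $\nu=\frac29$, $\frac7{27}$, and $\frac8{27}$, respectively.

\begin{lemma}\label{lma:classify}
Every other limit $X$ has $\nu(X)\ge\frac8{27}$.
The inequality is strict unless $X$ has a balanced type.
\end{lemma}

\begin{proof}
Let $\pi_0$ be the probability that all the $X_j$ vanish, and let $\pi_2$ be the probability that exactly two of them are negative.
Counting the negative $X_j$ gives
\[
3\nu(X)=1-(\pi_0-\pi_2),
\]
so we must compare $\pi_0-\pi_2$ with $\frac19$.
If $\beta>0$, then $\pi_0=0$, so assume $\beta=0$.
Let $\omega=e^{2\pi i/3}$.
All the $X_j$ vanish exactly when $\sum_ia_i\omega^{c_i}=0$.
With at most two weights this is possible only for the type $(a,-a)$, so assume that there are at least three.

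Choose two weights $a$ and $b$ of the same sign.
Let $V$ be the sum of $a_i\omega^{c_i}$ over the other weights, which we call the \emph{remaining} weights.
The distribution of $V$ is invariant under multiplication by $\omega$ and under conjugation.
Let $O_0$ and $O_1$ be the orbits of $-(a+b)$ and $-(a+b\omega)$ under these maps.
The points of $O_0$ have larger modulus than those of $O_1$.
We have $|O_0|=3$, while $|O_1|=3$ if $a=b$ and $|O_1|=6$ otherwise.
Let $\alpha_j$ be the probability that $V$ equals a given point of $O_j$.
Separating the cases where $a$ and $b$ have equal or different colors gives
\[
\pi_0=\tfrac13\alpha_0+\tfrac23\alpha_1 .
\]

Two unequal remaining weights give $V$ at least seven values, and three equal ones give it at least ten.
So if $V$ has at most six values, the remaining weights are $(c)$ or $(c,c)$.
In the first case the values are $c\omega^j$, and in the second they are $2c\omega^j$ and $-c\omega^j$.

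\medskip\noindent{\bf Two positive weights.}
Take $a,b>0$.
Suppose that all the $X_j$ vanish when $a$ and $b$ have colors $\ell+1$ and $\ell+2$.
Recoloring both with $\ell$ makes $X_{\ell+1}$ and $X_{\ell+2}$ negative.
Summing over $\ell$ gives $\pi_2\ge\frac13\alpha_1$, so
\[
\pi_0-\pi_2\le\tfrac13(\alpha_0+\alpha_1)\le\tfrac19 .
\]
If equality holds, then $3\alpha_0+3\alpha_1=1$.
In that case $V$ is supported on $O_0\cup O_1$, and it avoids $O_1$ unless $a=b$, so it has at most six values.
If the remaining weights are $(c)$, then $c=-(a+b)$ or $c=a=b$.
If they are $(c,c)$, then $2c=-(a+b)$.
Thus the type is balanced or equals $(a,a,a)$.

\medskip\noindent{\bf At most one positive weight.}
Take $a,b<0$.
Suppose that all the $X_j$ vanish when both have color $\ell$.
Moving them to the two other colors, in either order, makes two of the $X_j$ negative.
Hence $\pi_2\ge\frac23\alpha_0$, and it suffices to show that
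\begin{equation}\label{eq:alpha}
2\alpha_1-\alpha_0<\tfrac13 .
\end{equation}
If we can choose $a\ne b$, then $\alpha_1\le\frac16$.
Equality would give $V$ exactly six values of one modulus, which is impossible by the description above.

Otherwise rescale so that every negative weight is $-1$.
Then $\alpha_1=\PP(V=-1)$ and $\alpha_0=\PP(V=2)$.
The remaining weights are $e$ copies of $-1$ and possibly one positive number $c$.
If $e=0$, then $\alpha_1=0$.
If $e\ge1$ and $c$ is present with $c\ne1$, then the nine numbers $c\omega^i-\omega^j$ are distinct, so $\alpha_1\le\frac19$.
If $e\ge4$, conditioning on all but four copies of $-1$ gives $\alpha_1\le\frac{12}{81}<\frac16$.

In the cases left, all weights are $\pm1$ and $1\le e\le3$.
Reducing modulo $1-\omega$ in $\mathbb Z[\omega]$ shows that $\alpha_1=0$ unless the remaining weights sum to $-1$ modulo $3$.
This leaves $(-1)$, which gives the excluded type with three equal negative weights, and $(-1,-1,1)$.
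For the latter, $\alpha_1=\frac5{27}$ and $\alpha_0=\frac2{27}$, so \eqref{eq:alpha} holds.
\end{proof}

\subsection{Breaking Ties}

When $X$ has an atom at zero, the signs of the corresponding $k$-sums are decided at a smaller scale.
The next lemma shows that in two situations many of these sums are not positive.

\begin{lemma}\label{lma:ties}
Let $y$ be a sequence of normalized vectors with limit $X$.
Suppose that $X$ has a balanced type, or that $n>3k$ and $X$ has type $(-a,-a,-a)$ with $a>0$.
Then $\liminf\mu(y)<\frac{19}{27}$.
\end{lemma}

\begin{proof}
We first record a merging inequality.
Suppose that the limit $X$ of a sequence $v$ has a balanced type with $\ell$ weights, and let $0\le\eta=o(\|v\|)$.
Form $v'$ by replacing the corresponding $\ell$ coordinates of $v$ by one coordinate equal to their sum.
Then
\begin{equation}\label{eq:merge}
\PP(X_v\le-\eta)\ge\nu(X)+p^{\ell-1}\,\PP(X_{v'}\le-\eta)-o(1).
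\end{equation}
To see this, condition on the $\ell$ Bernoulli variables of these coordinates.
The outcomes for which $X$ is negative contribute $\nu(X)-o(1)$.
The all-ones and all-zeros outcomes are not among them, since the type is balanced.
These two outcomes have probabilities $p^{\ell-1}p$ and $q^\ell\ge p^{\ell-1}q$, which gives the second term.

Now suppose that the limit of $y$ has a balanced type with $\ell$ weights.
Apply Lemma~\ref{lma:couple} with $s=\max\{\ell,4\}$.
The vector $w$ has the same limit as $y$, and $\tau\to0$.
Put $\eta=\delta\tau$.
It is enough to show that $\PP(X_w\le-\eta)\gtrsim\kappa$ for some $\kappa>\frac8{27}$.

By \eqref{eq:limit} and Lemma~\ref{lma:classify}, every sequence of vectors $u$ with $\|u\|\ge\tau$ has a subsequence along which $\PP(X_u\le-\eta)\gtrsim\frac29$.
The bound improves to $\frac7{27}$ unless the limit of $u$ has type $(b,-b)$.
(If $u=0$, then $\eta=0$ and the probability is $1$.)
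This applies to the merged vector $w'$, which still contains all coordinates of $w$ after the $s$th.

If $\ell\ge3$, then \eqref{eq:merge} gives $\kappa=\frac8{27}+3^{1-\ell}\cdot\frac29$.
If $\ell=2$ and the limit of $w'$ does not have type $(b,-b)$, it gives $\kappa=\frac29+\frac7{81}=\frac{25}{81}$.

Suppose that $\ell=2$ and the limit of $w'$ has type $(b,-b)$.
The shift $c$ in Lemma~\ref{lma:couple} satisfies $nc=w([4])$, so $c=o(\|w'\|)$.
Thus $|w_3|\ge|w_4|\ge|w_i|$ for $i>4$, up to errors $o(\|w'\|)$.
It follows that the two large coordinates of $w'$ are among $w_1+w_2$, $w_3$, and $w_4$, and that $\tau=o(\|w'\|)$.
We may therefore apply \eqref{eq:merge} to $w'$ as well, and the twice-merged vector still has norm at least $\tau$.
This gives $\kappa=\frac29+\frac13\big(\frac29+\frac13\cdot\frac29\big)=\frac{26}{81}$.

It remains to treat the type $(-a,-a,-a)$ when $n>3k$.
Apply Lemma~\ref{lma:couple} with $s=3$.
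Let $Y=\sum_{i>3}w_i(\xi_i-p)$, and let $t_i=p\,w([3])-w_i$ for $i\in[3]$.
Since $Y\to0$ in probability,
\[
\PP(X_w>-\delta\tau)\le q^3+pq^2\sum_{i=1}^3\PP(Y>t_i-\delta\tau)+o(1).
\]
Here $t_1+t_2+t_3=(3p-1)\,w([3])>0$.
If $\tau=0$, or if some $t_i/\tau$ tends to $+\infty$, then one of the three probabilities tends to zero.
Otherwise we may assume that all three ratios $t_i/\tau$ converge, and we apply \eqref{eq:triple} to the limit of $Y/\tau$.
In each case the sum of the three probabilities is at most $\frac73$, up to an error that vanishes as $n\to\infty$ and $\delta\to0$.
Thus $\liminf\mu(y)\le\frac8{27}+\frac4{27}\cdot\frac73=\frac{52}{81}<\frac{19}{27}$.
\end{proof}

\subsection{Three Dominant Entries}

\begin{lemma}\label{lma:exactthree}
Let $y$ be a sequence of normalized vectors and let $a=1/\sqrt3$.
If the limit has type $(a,a,a)$, then \eqref{eq:goal} eventually holds for $\cH=\cH_3^+$.
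If it has type $(-a,-a,-a)$, then \eqref{eq:goal} eventually holds for $\cH=\cH_3^-$.
\end{lemma}

\begin{proof}
For a gain $S$, let $U=[n]\setminus(S\cup[3])$.
Join $S$ to every loss of the form $\{i\}\cup C$ with $i\in[3]$ and $C\subseteq U$.
Since $y(S)>0$, we have $y(U)<-y([3]\setminus S)$.
In the first case $S$ avoids $[3]$, so $y(U)\le-3a+o(1)$ and $y_i\to a$.
In the second case $S$ omits at most one element of $[3]$, so $y(U)\le a+o(1)$ and $y_i\to-a$.

Let $C$ be a uniformly random $(k-1)$-subset of $U$.
We have $(k-1)/|U|\to\frac12$ and $\sum_{i>3}y_i^2\to0$.
By \eqref{eq:sample}, in both cases $y_i+y(C)$ has mean at most $-a/2+o(1)$ and variance $o(1)$, uniformly in $S$.
Hence every gain has degree at least $(3-o(1))\binom{|U|}{k-1}$.

In the first case $|U|=n-k-3$, and every loss has degree at most
\[
\binom{n-k-2}{k}=(2+o(1))\binom{n-k-3}{k-1}.
\]
In the second case $|U|\ge n-k-1$, and every loss has degree at most
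\[
3\binom{n-k-2}{k-2}+\binom{n-k-2}{k-3}=(2+o(1))\binom{n-k-1}{k-1}.
\]
Observation~\ref{obs:count} applies in both cases.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

Suppose that no $\varepsilon$ works.
Then there is a sequence of pairs with $n/k\to3$, all on the same side of $n=3k$, and a sequence of normalized vectors $y$ violating \eqref{eq:goal}.
Since $n\ne3k$, we have $k\to\infty$.
The proportions of $k$-sets in $\cH_3^-$ and $\cH_3^+$ tend to $\frac{20}{27}$ and $\frac{19}{27}$, respectively.
So $\liminf\mu(y)\ge\frac{20}{27}$ if $n<3k$, and $\liminf\mu(y)\ge\frac{19}{27}$ if $n>3k$.

Let $X$ be a limit of $y$.
By Lemma~\ref{lma:couple} with $s=0$ and by \eqref{eq:limit}, we have $\limsup\mu(y)\le1-\nu(X)$.

If $n<3k$, then $\nu(X)\le\frac7{27}$.
By Lemma~\ref{lma:classify}, the type is $(a,-a)$ or $(-a,-a,-a)$.
The first contradicts Lemma~\ref{lma:ties}, and the second contradicts Lemma~\ref{lma:exactthree}.

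If $n>3k$, then $\nu(X)\le\frac8{27}$.
By Lemma~\ref{lma:classify}, the type is balanced, $(-a,-a,-a)$, or $(a,a,a)$.
The first two contradict Lemma~\ref{lma:ties}, and the third contradicts Lemma~\ref{lma:exactthree}. \qed

\section{Sharp Examples and the Full Conjecture}\label{sec:sharp}

\begin{proof}[Proof of Corollary~\ref{cor:ak}]
Subtracting the mean cannot create nonnegative sums, so $g(n,k)$ is attained by a vector $x$ with total zero.
For such a vector, complementation matches the nonnegative $k$-sums of $x$ with the nonnegative $(n-k)$-sums of $-x$.
Hence Conjecture~\ref{conj:ak} for $(n,k)$ is equivalent to the conjecture for $(n,n-k)$.

Suppose that $|n-jk|\le\varepsilon k$ for an integer $j$, where $\varepsilon$ is sufficiently small.
If $n=jk$, the star is optimal~\cite{BM,MS}.
Otherwise $k\ge1/\varepsilon$, so $k$ is large.
For $j\ge4$, the star is optimal by \cite[Theorems 1.1 and 1.2]{WL}, which cover $n\ge4k$ for all $k$ and $n\ge(4-\delta)k$ for large $k$.
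For $j=3$, use Theorem~\ref{thm:three}.
For $j=2$, apply Theorem~\ref{thm:two} to $(n,k)$ or to $(n,n-k)$.
For $j=1$, we have $n\ge4(n-k)$, so the star is optimal for $(n,n-k)$.
\end{proof}

Our proofs need $k$ to be large, but the formulas already appear in the data of Hartke and Stolee~\cite{HS}.
For $k=7$ they found
\[
g(15,7)=\tbinom{13}{7},\qquad g(20,7)=3\tbinom{17}{5}+\tbinom{17}{4},\qquad g(22,7)=\tbinom{19}{7}.
\]

The constant $17/8$ in Theorem~\ref{thm:two} is probably not best possible, but it cannot be raised to $2.42$.
When $n/k\to2.42$, the proportion of nonnegative $k$-sums of $(n-5)^5\,(-5)^{n-5}$ tends to $0.340\ldots$, while $\binom{n-2}{k}/\binom nk$ tends to $0.344\ldots$.

\subsection{Conclusions}

We determined $g(n,k)$ and its extremal family for $2k<n\le17k/8$ with $k$ large, and on both sides of $n=3k$.
These results do not decide the conjecture of Hartke and Stolee~\cite{HS} on the exact point at which the star becomes optimal, and they leave the middle of the interval $2k<n<3k$ untouched.
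Near $n=5k/2$ the best examples we know have a proportion of nonnegative $k$-sums larger than $\frac13$.
Arguments that find one nonnegative set among three cannot reach this value, so a new estimate will be needed there.

\end{document}
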